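\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\cC{\mathcal C}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\PG{{\rm PG}}
\def\GL{{\rm GL}}
\def\PGL{{\rm PGL}}
\def\PGaL{{\rm P\Gamma L}}
\def\slU{\mathfrak{sl}(U)}
\def\eps{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Regular parallelisms of $\PG(3,q)$ from semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
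A parallelism of $\PG(3,q)$ is {\em regular} if all its spreads are Desarguesian. The known examples are the two cyclic parallelisms found by Penttila and Williams for each $q\equiv 2\pmod 3$, and six parallelisms of $\PG(3,5)$ found by computer. We prove that, for $q\equiv2\pmod 3$, every three-dimensional semifield over $\F_q$ gives a regular parallelism of $\PG(3,q)$. For $q>2$ this yields exactly $2(q-1)$ projectively inequivalent regular parallelisms, among them all the known ones. We also classify, for every prime power $q>2$, the regular parallelisms with a transitive group of projectivities: they exist only for $q\equiv 2\pmod 3$, and they are those of Penttila and Williams.
\end{abstract}

\noindent{\em Mathematics Subject Classification (2020):} Primary 51E23; Secondary 12K10, 51A40.

\section{Introduction}

A {\em spread} of $\PG(3,q)$ is a partition of the points into lines, and a {\em parallelism} is a partition of the lines into $q^2+q+1$ spreads. Parallelisms exist for all $q$, by Denniston \cite{D72} and Beutelspacher \cite{Beu}. Their examples consist of one regular (Desarguesian) spread and $q^2+q$ Hall spreads. Pavese and Santonastaso \cite{PS} have recently characterized and counted a large class of parallelisms of this kind. We refer to \cite{J10,HT} for surveys.

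Much less is known about {\em regular} parallelisms, in which every spread is regular. They are of special interest because each of them gives a translation plane of order $q^4$ admitting ${\rm SL}(2,q)$, as shown by Lunardon \cite{Lun} and Walker \cite{Wal}. The two parallelisms of $\PG(3,2)$ are regular, and they give the Lorimer--Rahilly and Johnson--Walker planes. Denniston \cite{D73} found examples for $q=8$, and Prince \cite{Pri} for $q=5$. In 1998 Penttila and Williams \cite{PW} constructed two regular parallelisms for every $q\equiv2\pmod3$. These are {\em cyclic}, that is, a cyclic group of collineations is transitive on their spreads. Later Topalova and Zhelezova \cite{TZ} found six further regular parallelisms of $\PG(3,5)$ by computer. To our knowledge no other example over a finite field has been found. In particular, no more than two were known for any $q>5$.

\subsection{Our Contribution}

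We show that all these examples belong to one family, whose size grows with $q$. Let $q\equiv 2\pmod 3$. We model the Klein quadric in the orthogonal complement of a semifield spread set of $3\times3$ matrices. Each matrix on the quadric turns out to have exactly one eigenvector over $\F_q$, up to scalars, and the matrices with a given eigenvector form an elliptic quadric. The results are as follows.
\begin{itemize}
\item Every three-dimensional semifield over $\F_q$ gives a regular parallelism of $\PG(3,q)$ (Theorem~\ref{main}).
\item For $q>2$, exactly $2(q-1)$ projectively inequivalent parallelisms arise, and we determine their groups (Theorem~\ref{count}). The field $\F_{q^3}$ gives the two parallelisms of Penttila and Williams. Albert's twisted fields give the other $2(q-2)$, which for $q=5$ are the six of Topalova and Zhelezova.
\item For an arbitrary prime power $q>2$, a regular parallelism that is cyclic, or has a transitive group of projectivities, is one of those of Penttila and Williams (Theorem~\ref{trans}).
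\end{itemize}
We do not decide whether regular parallelisms without such a group exist for $q\not\equiv2\pmod3$. In characteristic $3$ the method gives $q^2+1$ pairwise disjoint regular spreads (Proposition~\ref{char3}).

The approach through partitions of the Klein quadric is that of \cite{D72,PW}. The quadratic form that we use on matrices of trace zero occurs, for Hermitian matrices, in Kantor's construction of the unitary ovoids \cite{Kan}. The passage from an intersection property to a polynomial identity in Lemma~\ref{powersum} is in the spirit of Ball's work on ovoids \cite{Ball}.

\section{Preliminary results}

Throughout, $q=p^m$ with $p$ prime, $n=q^2+q+1$ and $K=\F_{q^3}$. The trace and the norm of $K$ over $\F_q$ are denoted by $\Tr$ and $\N$, and the trace of a linear map by $\tr$. Two parallelisms are {\em equivalent} if a collineation maps one to the other, and {\em projectively equivalent} if a projectivity does. The {\em dual} $\Pi^*$ of a parallelism $\Pi$ is its image under a linear correlation.

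We need two standard descriptions of regular spreads; see \cite[Chapters 15 and 17]{Hir}. First, if $V$ is a four-dimensional $\F_q$-space, the regular spreads of $\PG(V)$ are the sets
\[
\cS_J=\{\langle v,Jv\rangle \mid v\in V\setminus\{0\}\},
\]
where $J\in\End(V)$ has an irreducible quadratic minimal polynomial. Replacing $J$ by $\lambda J+\mu I$, with $\lambda\ne0$, does not change the spread. Secondly, the Klein correspondence identifies the lines of $\PG(3,q)$ with the points of $\cQ^+(5,q)$, and the regular spreads with the elliptic quadrics $\cQ^-(3,q)$ cut out by solids. The collineations and correlations of $\PG(3,q)$ correspond bijectively to the collineations of $\PG(5,q)$ preserving $\cQ^+(5,q)$, with the same companion field automorphism.

Let $U$ be a three-dimensional $\F_q$-space, identified with $K$ when convenient.

\begin{defin}
A {\em semifield spread set} is a three-dimensional subspace $\cC$ of $\End(U)$ that contains $I$ and whose nonzero members are invertible.
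\end{defin}

These are the sets of right multiplications of the semifields that are three-dimensional algebras over $\F_q$. For $c\in K$ with $\N(c)\neq1$, put
\[
T^c_y(x)=y^qx-cyx^q,\qquad \cT_c=\{T^c_y\mid y\in K\},\qquad \cC_c=(T^c_1)^{-1}\cT_c .
\]
Taking norms shows that $T_y^c$ is invertible for $y\ne0$, so $\cC_c$ is a semifield spread set. It belongs to the field $K$ if $c=0$, and to a twisted field of Albert \cite{Alb} otherwise. Menichetti proved that there are no other three-dimensional semifields. We use his theorem in the following form.

\begin{theorem}[\cite{Men}; see also {\cite[Theorem 1.1]{Tam}}]\label{men}
Every semifield spread set in $\End(K)$ equals $L\cT_cR$ for some invertible $\F_q$-linear maps $L,R$ and some $c\in K$ with $\N(c)\ne1$.
\end{theorem}

\subsection{The geometric setting}

For $M\in\End(U)$ write
\[
\det(XI-M)=X^3-\tr(M)X^2+Q(M)X-\det(M).
\]
Then $Q$ is a quadratic form. On the space $\slU$ of maps of trace zero its polar form is $-\tr(MM')$. Let $\perp$ denote orthogonality with respect to the nondegenerate form $\tr(MM')$ on $\End(U)$. For $u\in U$ and $\xi\in U^*$, let $u\otimes\xi$ be the map $x\mapsto\xi(x)u$. Note that
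\begin{equation}\label{rankone}
\tr\bigl(R(u\otimes\xi)\bigr)=\xi(Ru)\qquad\text{for all }R\in\End(U).
\end{equation}
With a semifield spread set $\cC$ we associate the six-dimensional space
\[
W=\cC^\perp\subset\slU .
\]
If $q\equiv2\pmod3$, then $p\neq 3$, cubing permutes $\F_q$, and $X^2+X+1$ is irreducible over $\F_q$.

\begin{lemma}\label{klein}
Let $q\equiv2\pmod3$. The following hold.
\begin{itemize}
\item[i)] $W$ contains no map of rank one.
\item[ii)] $Q$ defines a nonsingular hyperbolic quadric $\cQ_\cC$ of $\PG(W)$.
\end{itemize}
\end{lemma}
\begin{proof}
If $u\ne0$, then $R\mapsto Ru$ is injective on $\cC$, so $\cC u=U$. By \eqref{rankone}, $u\otimes\xi\in W$ forces $\xi=0$. This proves i).

On $\slU$ we have, in terms of matrix entries,
\[
-Q(M)=m_{11}^2+m_{11}m_{22}+m_{22}^2+m_{12}m_{21}+m_{13}m_{31}+m_{23}m_{32},
\]
which is nondegenerate of elliptic type. Since $\tr(I)\ne0$, the space $\cC\cap\slU$ has dimension two, and $W$ is its orthogonal complement in $\slU$. Suppose that $R\in\cC\cap\slU$ and $Q(R)=0$. The characteristic polynomial $X^3-\det(R)$ has a root $\lambda\in\F_q$. Then $R-\lambda I$ is a singular member of $\cC$, so $R=\lambda I$, and $\tr(R)=0$ gives $R=0$. Thus $\cC\cap\slU$ is anisotropic. The orthogonal complement of a two-dimensional anisotropic subspace in a space of elliptic type is hyperbolic.
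\end{proof}

\section{Regular parallelisms of $\PG(3,q)$}

For a point $P$ of the plane $\PG(U)$, let
\[
W_P=\{M\in W\mid MP\subseteq P\}.
\]

\begin{theorem}\label{main}
Let $q\equiv2\pmod3$ and let $\cC$ be a semifield spread set. The $q^2+q+1$ subspaces $\PG(W_P)$ are solids, they meet $\cQ_\cC$ in elliptic quadrics, and these quadrics partition $\cQ_\cC$. Hence they correspond to a regular parallelism $\Pi_\cC$ of $\PG(3,q)$.
\end{theorem}
\begin{proof}
The space $W_P$ is defined by two linear equations, so $\dim W_P\ge4$. Each $M\in W_P$ induces a map $\overline M$ on $U/P$. If $\overline M=0$, then $M$ has rank at most one, and $M=0$ by Lemma~\ref{klein}. Therefore $M\mapsto\overline M$ is an isomorphism from $W_P$ onto $\End(U/P)$. The eigenvalue of $M$ on $P$ is $-\tr(\overline M)$. So, if $(x_{ij})$ is the matrix of $\overline M$, then
\begin{equation}\label{local}
Q(M)=\det(\overline M)-\tr(\overline M)^2=-(x_{11}^2+x_{11}x_{22}+x_{22}^2)-x_{12}x_{21}.
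\end{equation}
This form is nondegenerate of elliptic type.

Now let $M\in W\setminus\{0\}$ with $Q(M)=0$. Its characteristic polynomial $X^3-\det(M)$ has exactly one root $\lambda$ in $\F_q$. If $\lambda\ne0$, the root is simple. If $\lambda=0$, then $M$ has rank two by Lemma~\ref{klein}. In both cases the eigenspace is one-dimensional, so $M$ lies in exactly one $W_P$.
\end{proof}

To define $\Pi_\cC$ one chooses a projectivity from $\cQ_\cC$ to the Klein quadric. Another choice gives a parallelism projectively equivalent to $\Pi_\cC$ or to $\Pi_\cC^*$. We write $\Pi_c$ for $\Pi_{\cC_c}$.

\begin{exa}\label{explicit}
Let $q\equiv 2\pmod 3$ and $c\in\F_q\setminus\{1\}$. Then $\cC_c^\perp=\cT_c^\perp\, T^c_1$ consists of the maps
\[
x\mapsto c(z^{q^2}-z)x+(y-c^2z^{q^2})x^q+(z-cy)x^{q^2},\qquad y,z\in K.
\]
For $c=0$ the quadric has equation $\Tr(yz^q)=0$. In this case $K^*/\F_q^*$ acts on it by conjugation and permutes the solids regularly. This group has odd order, so it induces a group of projectivities of $\PG(3,q)$. Thus $\Pi_0$ and $\Pi_0^*$ are cyclic.
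\end{exa}

\subsection{A characterization}

In this subsection $q>2$ is an arbitrary prime power. We begin with an identity that holds for every regular parallelism.

\begin{lemma}\label{powersum}
Let $\{\cS_{J_1},\dots,\cS_{J_n}\}$ be a parallelism of $\PG(V)$. The polynomial
\[
F(v,\xi)=\sum_{i=1}^n\xi(J_iv)^{q-1}
\]
vanishes for all vectors $v$ and linear forms $\xi$ over $\overline{\F}_q$ such that $\xi(v)=0$.
\end{lemma}
\begin{proof}
First let $v$ and $\xi$ be nonzero and defined over $\F_q$, with $\xi(v)=0$. The lines $\langle v,J_iv\rangle$ are the $n$ lines through $\langle v\rangle$, and $q^2$ of them are not in the plane $\ker\xi$. Hence $F(v,\xi)=q^2=0$.

Choose coordinates in $V$, put $w=\xi_1v_1+\xi_2v_2+\xi_3v_3$, and let
\[
G=F\bigl((1,v_1,v_2,v_3),(-w,\xi_1,\xi_2,\xi_3)\bigr).
\]
The hypersurface $\xi(v)=0$ is irreducible, so it suffices to show that $G$ is the zero polynomial. Now $G$ vanishes on $\F_q^6$ and is homogeneous of degree $q-1$ in the $\xi_i$. Hence, as a polynomial in $v_1,v_2,v_3$ over $E=\F_q(\xi_1,\xi_2,\xi_3)$, it vanishes on $\F_q^3$.

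Suppose that $G\ne0$, and let $G_0$ be its homogeneous part of highest degree in the $v_i$. Division by the polynomials $v_i^q-v_i$ shows that $G_0$ lies in the ideal
\[
(v_1^q,v_2^q,v_3^q)=(w^q,v_2^q,v_3^q)
\]
of $E[v_1,v_2,v_3]=E[w,v_2,v_3]$. In the coordinates $w,v_2,v_3$, the second argument of $F$ involves only $w$. So $G$, and with it $G_0$, has degree at most $q-1$ in $v_2$ and in $v_3$. It follows that $w^q$ divides $G_0$. By Gauss's lemma it does so in $\F_q[\xi_1,\xi_2,\xi_3,v_1,v_2,v_3]$. This is impossible, since $G_0$ has degree $q-1$ in the $\xi_i$.
\end{proof}

Let $V=\F_q\oplus K$, let $t\in K^*$ act on $V$ by $(x_0,x)\mapsto(x_0,tx)$, and let $H$ be the subgroup of order $n$ of $K^*$. Biliotti, Jha and Johnson \cite{BJJ} proved that, for $q>2$, a collineation group that is transitive on the spreads of a parallelism embeds in ${\rm\Gamma L}(1,q^3)/\F_q^*$. We only use the consequence that such a group has a cyclic normal subgroup of index dividing $3m$.

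\begin{lemma}\label{group}
Let $\Gamma\le\PGaL(4,q)$ preserve a parallelism $\Pi$ and be transitive on its spreads. Assume that $\Gamma\le\PGL(4,q)$, or that $\Gamma$ is cyclic, or that $\gcd(m,n)=1$. Then, in suitable coordinates, $H\le\Gamma$ and $H$ is regular on the spreads of $\Pi$.
\end{lemma}
\begin{proof}
The number of orbits of $\Gamma\cap\PGL(4,q)$ on $\Pi$ divides $\gcd(m,n)$, so the third case reduces to the first.

Let $r$ be a primitive prime divisor of $p^{3m}-1$, which exists by Zsigmondy's theorem unless $q=4$; for $q=4$ let $r=7$. Then $r$ divides $n$, but neither $3m$ nor $q-1$. So $\Gamma$ has a normal subgroup of order $r$, and it consists of projectivities. Since $q$ has order $3$ modulo $r$, we may take this subgroup inside $K^*$. Its normalizer consists of the maps
\[
(x_0,x)\mapsto(x_0^\theta,tx^\theta),\qquad t\in K^*,\ \theta\in{\rm Aut}(K).
\]
Let $C=\Gamma\cap K^*$ and $k=|\Gamma:C|$. An element of $C\cap\F_q^*$ fixes each line through $O=\langle(1,0)\rangle$, and hence each spread of $\Pi$. It also fixes the plane $x_0=0$ pointwise. Every line meets this plane, so every line is fixed, and the element is trivial. Thus $|C|$ is coprime to $q-1$, and $C\le H$.

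If $\Gamma$ is cyclic, then $C$ lies in the subfield of order $q^{3/k}$. For $k\ge2$ this gives $|\Gamma|\le k(q^{3/k}-1)\le2(q^{3/2}-1)<n$. Hence $k=1$ and $C=H$.

If $\Gamma\le\PGL(4,q)$, then $k$ divides $3$. Suppose that $C\ne H$. Then $k=3$ and $|\Gamma|=n$, so $\Gamma$ is regular on $\Pi$. As $9\nmid n$, there is an element of order $3$ in $\Gamma\setminus C$. It has $\N(t)=1$, and by Hilbert's Theorem 90 it fixes a vector $(0,x)\ne0$. So it fixes a line through $O$, and hence a spread, a contradiction.

Therefore $C=H$. Since $H\cap\F_q^*=1$, the group $H$ is regular on the lines through $O$, and so on the spreads.
\end{proof}

\begin{theorem}\label{trans}
Let $q>2$, and let $\Pi$ be a regular parallelism of $\PG(3,q)$ with a collineation group $\Gamma$ that is transitive on its spreads. Assume that $\Gamma\le\PGL(4,q)$, or that $\Gamma$ is cyclic, or that $\gcd(m,n)=1$. Then $q\equiv2\pmod3$, and $\Pi$ is projectively equivalent to $\Pi_0$ or to $\Pi_0^*$.
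\end{theorem}
\begin{proof}
By Lemma~\ref{group}, we may assume that $\Pi=\{\cS_{t^{-1}Jt}\mid t\in H\}$, where
\[
J(x_0,x)=\bigl(ax_0+\Tr(\beta x),\ \gamma x_0+bx+dx^q+ex^{q^2}\bigr),
\]
with $a\in\F_q$ and $\beta,\gamma,b,d,e\in K$. As $J$ has no invariant subspace of odd dimension, $\beta\gamma\ne0$. Extend scalars and use the coordinates $(x_0,x,x^q,x^{q^2})$, numbered from $0$ to $3$. Then
\[
J=(J_{ij})=\begin{pmatrix}
a&\beta&\beta^q&\beta^{q^2}\\
\gamma&b&d&e\\
\gamma^q&e^q&b^q&d^q\\
\gamma^{q^2}&d^{q^2}&e^{q^2}&b^{q^2}
\end{pmatrix},
\]
and $t\in H$ is diagonal with entries $(t_0,t_1,t_2,t_3)=(1,t,t^q,t^{q^2})$. We apply Lemma~\ref{powersum} twice, noting that $|H|\equiv1\pmod p$.

First let $i\ne j$, and take $v_i=\xi_j=1$, $v_j=X$, $\xi_i=-X$, with the other coordinates zero. Then $\xi(t^{-1}Jtv)=(t_i/t_j)f_{ij}(Xt_j/t_i)$, where
\[
f_{ij}(X)=J_{ji}+(J_{jj}-J_{ii})X-J_{ij}X^2 .
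\]
Writing square brackets for coefficients, we obtain
\begin{equation}\label{coef1}
[X^{q-1}]\,f_{ij}^{\,q-1}=0 .
\end{equation}
Next take $v=(1,-X,Y,Z)$ and $\xi=(X,1,0,0)$. Then $\xi(t^{-1}Jtv)=t^{-1}g(tX,t^qY,t^{q^2}Z)$, where
\[
g(X,Y,Z)=\gamma+dY+eZ+X(a-b+\beta^qY+\beta^{q^2}Z)-\beta X^2 .
\]
In the $(q-1)$-th power of this expression the monomial $X^{k-1}Y^{k+1}Z^k$ carries the factor $t^{kn}=1$. Hence
\begin{equation}\label{coef2}
[X^{k-1}Y^{k+1}Z^k]\,g^{q-1}=0\qquad\text{for all }k\ge1 .
\end{equation}
We claim that $de=0$.

\textbf{Case 1: $p\ne3$.} For $k=1$, equation \eqref{coef2} reads $-3\gamma^{q-4}d^2e=0$.

\textbf{Case 2: $p=3$ and $q\ge9$.} The coefficient of $X$ in $g^{q-1}$ is
\[
-(a-b+\beta^qY+\beta^{q^2}Z)(\gamma+dY+eZ)^{q-2}.
\]
Modulo $3$ we have $\binom{q-2}{5}=0$ and $\binom{q-2}{4}=-1$. Also $(dY+eZ)^4=(d^3Y^3+e^3Z^3)(dY+eZ)$. So for $k=2$ equation \eqref{coef2} reads $\beta^{q^2}\gamma^{q-6}d^3e=0$.

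\textbf{Case 3: $q=3$.} Here \eqref{coef1} says that $J_{ij}J_{ji}=-(J_{ii}-J_{jj})^2$. In particular $de^3=-(b-b^3)^2$, and it suffices to show that $b\in\F_3$. We may assume that $J^2=-I$. Then $J$ has trace $0$, determinant $1$ and adjugate $-J$. Suppose that $b\notin\F_3$, and let $X^3-s_1X^2+s_2X-s_3$ be its minimal polynomial, so that $a=-s_1$. We have $\N(d)\N(e)=-\N(b-b^3)^2=-1$, and therefore $\N(d)+\N(e)=0$. The $(0,0)$ entries of $J^2$ and of the adjugate now give
\[
s_1^2-s_2=-1,\qquad s_3+s_1s_2=s_1 .
\]
The value of the minimal polynomial at $s_1\in\F_3$ is then $s_1s_2-s_3=2s_1^3+s_1=0$, a contradiction.

This proves the claim. Since $J_{12}J_{21}=0$, equation \eqref{coef1} gives $(b^q-b)^{q-1}=0$, so $b\in\F_q$. Subtract $bI$ from $J$, and conjugate by $\gamma\in K^*$, which commutes with $H$. After renaming the coefficients we have
\[
J(x_0,x)=\bigl(ax_0+\Tr(\beta x),\ x_0+dx^\sigma\bigr),
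\]
where $\sigma$ is one of the two generators of ${\rm Gal}(K/\F_q)$. Let $J^2=\lambda J+\mu I$, with $\lambda,\mu\in\F_q$ and $\mu\ne0$. Comparing the coefficients of $x_0,x,x^\sigma,x^{\sigma^2}$ in the second component, we find
\[
a+d=\lambda,\qquad \beta=\mu,\qquad \beta^\sigma=\lambda d,\qquad \beta^{\sigma^2}=-dd^\sigma .
\]
Thus $d\in\F_q^*$. Dividing $J$ by $d$ and conjugating again, we may assume that $d=1$. Then $\beta=\mu=\lambda=-1$ and $a=-2$, that is,
\[
J(x_0,x)=\bigl(-2x_0-\Tr(x),\ x_0+x^\sigma\bigr).
\]
The minimal polynomial $X^2+X+1$ of $J$ is irreducible, so $q\equiv2\pmod3$. There are two choices for $\sigma$, so there are at most two possibilities for $\Pi$ up to projectivities. Both $\Pi_0$ and $\Pi_0^*$ satisfy the hypotheses, by Example~\ref{explicit}. They are inequivalent by Theorem~\ref{count} below, whose proof does not use this subsection.
\end{proof}

In particular, $\Pi_0$ and $\Pi_0^*$ are the parallelisms of Penttila and Williams.

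\section{The isomorphism issue}

In Sections \ref{sets} and \ref{groups} we assume that $q\equiv2\pmod3$ and $q\ge5$. We first list the semifield spread sets up to conjugacy. Then we show that $\Pi_\cC$ determines the conjugacy class of $\cC$.

\subsection{The number of semifield spread sets}\label{sets}

The next statement is a form of the known description of the isotopisms between twisted fields \cite{Alb}. We include a proof, since we need conjugacy and not only isotopy.

\begin{prop}\label{classes}
Every semifield spread set is conjugate under $\GL(U)$ to $\cC_c$ for exactly one $c\in\F_q\setminus\{1\}$. The normalizer of $\cC_c$ in $\PGL(U)$ has order $3n$ if $c=0$. Otherwise it has order $3$ and is generated by $x\mapsto x^q$.
\end{prop}
\begin{proof}
Let $\mu_a$ denote multiplication by $a\in K^*$. For $a,b\in K^*$ we have
\begin{equation}\label{isotopy}
\mu_{b^q/a}\,T^c_y\,\mu_a=T^{c'}_{by},\qquad c'=c(ab)^{q-1}.
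\end{equation}
Let $\cC=L\cT_cR$ as in Theorem~\ref{men}. Since $I\in\cC$, we have $L=R^{-1}(T^c_y)^{-1}$ for some $y\ne0$, so $\cC$ is conjugate to $(T_y^c)^{-1}\cT_c$. By \eqref{isotopy} with $b=1/y$, it is conjugate to $\cC_{c'}$ for every $c'$ with $\N(c')=\N(c)$. We may take for $c'$ the cube root of $\N(c)$ in $\F_q$.

Now let $c,c'\in\F_q\setminus\{1\}$ and $R^{-1}\cC_cR=\cC_{c'}$. Then there is $L\in\GL(U)$ such that $L\cT_cR=\cT_{c'}$ and $LT_1^cR=T_1^{c'}$. Extend scalars to $K$ and use the coordinates $x_i=x^{q^i}$, with basis $e_0,e_1,e_2$ and indices modulo $3$. The $K$-span of $\cT_c$ consists of the maps
\[
(x_i)_i\mapsto(y_{i+1}x_i-cy_ix_{i+1})_i,\qquad (y_0,y_1,y_2)\in K^3,
\]
with determinant $(1-c^3)y_0y_1y_2$. The singular maps thus form a triangle. Let $E_j$ be the vertex at which only $y_j$ is nonzero. The map $T\mapsto LTR$ sends the vertices for $c$ to the vertices for $c'$. If $c=0$, each $E_j$ has rank one. If $c\ne0$, then $E_j$ has kernel $\langle e_j\rangle$ and image $\langle e_{j-1},e_j\rangle$. So $c=0$ if and only if $c'=0$. The normalizer of the field $\cC_0$ in $\GL(U)$ is $K^*\rtimes{\rm Gal}(K/\F_q)$.

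Let $cc'\ne0$. Then $R$ permutes the three kernels, so $R(x)=ax^{q^i}$ for some $a$ and $i$. The map $x\mapsto x^q$ normalizes $\cC_{c'}$, so we may assume that $R=\mu_a$. Then $L$ fixes each of the three images, whence $L=\mu_b$ for some $b$. From $LT^c_1R=T^{c'}_1$ we get $ab=1$ and $c'=ca^{q-1}$. Taking norms gives $c'^3=c^3$. Hence $c'=c$ and $a\in\F_q$.
\end{proof}

\subsection{The automorphism group of $\Pi_\cC$}\label{groups}

Write $\cC=\langle I,A,B\rangle$ with $\tr(A)=\tr(B)=0$. For $M\in W\setminus\{0\}$, let $\Fix(M)$ be the set of points $P$ of $\PG(U)$ such that $M\in W_P$. This set contains a line or has at most three points.

\begin{lemma}\label{special}
The following hold.
\begin{itemize}
\item[i)] For each line $\ell$ of $\PG(U)$ there is exactly one point $\langle M_\ell\rangle$ of $\PG(W)$ with $\ell\subseteq\Fix(M_\ell)$. Moreover, $\Fix(M_\ell)=\ell\cup\{P_\ell\}$ for a point $P_\ell\notin\ell$.
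\item[ii)] The map $\ell\mapsto P_\ell$ is a bijection, with inverse $\langle u\rangle\mapsto\langle Au,Bu\rangle$.
\item[iii)] The maps $M_\ell$ span $W$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\ell=\ker\xi$. The maps of trace zero that are scalar on $\ell$ are the maps $u\otimes\xi-\frac13\xi(u)I$, with $u\in U$. By \eqref{rankone}, such a map lies in $W$ if and only if $\xi(Au)=\xi(Bu)=0$. The forms $\xi,\xi A,\xi B$ are linearly independent. So these equations define one point $P_\ell=\langle u\rangle$, and $\xi(u)\ne0$. This gives i) and ii).

Let $D\in\slU$ be orthogonal to every $M_\ell$. Then $Du\in\langle Au,Bu\rangle$ for all $u$. The map $A^{-1}B$ has no eigenvalue in $\F_q$, so we may identify $U$ with $K$ in such a way that it is multiplication by some $\omega\notin\F_q$. Write $A^{-1}D(x)=d_0x+d_1x^q+d_2x^{q^2}$, and choose $\rho\ne0$ with $\Tr(\rho)=\Tr(\rho\omega)=0$. Then
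\[
\Tr\bigl(\rho(d_0+d_1x^{q-1}+d_2x^{q^2-1})\bigr)=0\qquad\text{for all }x\in K^*.
\]
This is a linear relation among the characters $x\mapsto x^{(q-1)k}$, where $k\in\{0,\pm1,\pm q,\pm q^2\}$. They are distinct, because these seven integers are distinct modulo $n$. Hence $d_1=d_2=0$ and $d_0\in\langle1,\omega\rangle$, that is, $D\in\langle A,B\rangle$. This proves iii).
\end{proof}

If $g\in\PGaL(U)$ and $\cC'=g\cC g^{-1}$, then $M\mapsto gMg^{-1}$ maps $\cQ_\cC$ to $\cQ_{\cC'}$ and respects the two partitions. We prove the converse.

\begin{prop}\label{rigid}
Let $\cC,\cC'$ be semifield spread sets, $W=\cC^\perp$ and $W'=\cC'^\perp$. Let $\psi:\PG(W)\to\PG(W')$ be a collineation that maps the solids $\PG(W_P)$ onto the solids $\PG(W'_P)$. Then $\psi$ is induced by conjugation with a unique $g\in\PGaL(U)$, and $g\cC g^{-1}=\cC'$.
\end{prop}
\begin{proof}
The action of $\psi$ on the solids defines a permutation $g$ of the points of $\PG(U)$ such that $\Fix(\psi M)=g\Fix(M)$. This gives uniqueness. Call the sets $\ell\cup\{P_\ell\}$ {\em blocks}. They are the sets $\Fix(M)$ with more than three points, so $g$ maps the blocks of $\cC$ onto those of $\cC'$.

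Call two distinct points {\em linked} if they lie together in more than one block. By Lemma~\ref{special}, $\langle u\rangle$ and $\langle u'\rangle$ are linked if and only if
\[
u'\in\langle Au,Bu\rangle\quad\text{or}\quad u\in\langle Au',Bu'\rangle .
\]
Thus $P_\ell$ is linked to every point of $\ell$. On the other hand, a point $\langle u\rangle\in\ell$ is linked to at most three of the $q$ other points of $\ell$. Indeed, the line $\langle Au,Bu\rangle$ does not contain $u$, so it meets $\ell$ once; and $\det(u,Au',Bu')$ is a quadratic form in $u'$ that is nonzero at $u'=u$, so it has at most two zeros on $\ell$. Since $q>3$, the point $P_\ell$ is the only point of $\ell\cup\{P_\ell\}$ that is linked to all the others. It follows that $g$ maps lines to lines, so $g\in\PGaL(U)$.

Replacing $\cC$ by $g\cC g^{-1}$, we may assume that $g=1$. A map of trace zero with eigenspaces $\ell$ and $P_\ell$ is unique up to scalars. Hence $\psi\langle M_\ell\rangle=\langle M_\ell\rangle$ for all $\ell$. By Lemma~\ref{special}, iii), we get $W'=W$ and $\cC'=\cC$. It remains to show that $\psi$ is the identity.

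Let $P\ne P'$ and $D=W_P\cap W_{P'}$, so that $\dim D\ge 2$. By Lemma~\ref{klein}, i), a map $M\in D$ is determined by its eigenvalues $\alpha,\alpha'$ on $P,P'$. So $\PG(D)$ is a line, and $\psi$ preserves it. For all but at most two of its points the third eigenvalue $-\alpha-\alpha'$ differs from $\alpha$ and $\alpha'$, and then $M\in W_{P''}$ for a point $P''$ off the line $PP'$. There are two possibilities.
\begin{itemize}
\item For each such $M$ we have $D\cap W_{P''}=\langle M\rangle$. Then $\psi$ fixes at least $q-1$ points of $\PG(D)$.
\item For some such $M$ we have $D\subseteq W_{P''}$. Then $D$ consists of all maps of trace zero that are diagonal with respect to $P,P',P''$. So $D$ contains $M_\ell$ for each side $\ell$ of this triangle. Hence $\psi$ fixes three points of $\PG(D)$, and $P,P'$ are linked.
\end{itemize}
Choosing $P,P'$ not linked, we see that $\psi$ fixes more than $\sqrt q+1$ points of a line. So its companion automorphism is trivial. Represent $\psi$ by a linear map. It fixes at least three points of every line $\PG(D)$, so it is scalar on every $D$.

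Let $\lambda_\ell$ be its eigenvalue on $M_\ell$. If a line $\ell'$ passes through $P_\ell$, then $M_\ell$ and $M_{\ell'}$ both lie in $W_{P_\ell}\cap W_{\ell\cap\ell'}$, and so $\lambda_{\ell'}=\lambda_\ell$. Any two lines have a common point, and this point is some $P_\ell$. Hence all the $\lambda_\ell$ are equal, and $\psi$ is the identity by Lemma~\ref{special}, iii).
\end{proof}

\begin{theorem}\label{count}
Let $q=p^m\equiv2\pmod3$, $q>2$.
\begin{itemize}
\item[i)] The parallelisms of Theorem~\ref{main} form exactly $2(q-1)$ classes under $\PGL(4,q)$, represented by $\Pi_c$ and $\Pi_c^*$, $c\in\F_q\setminus\{1\}$. None of them is equivalent to its dual.
\item[ii)] The stabilizer of $\Pi_c$ in $\PGaL(4,q)$ is isomorphic to the normalizer of $\cC_c$ in $\PGaL(3,q)$. It has order $3m(q^2+q+1)$ if $c=0$, and $3[\F_q:\F_p(c)]$ otherwise.
\item[iii)] The number of classes under $\PGaL(4,q)$ is
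\[
\frac2m\sum_{k\mid m}\varphi(m/k)\,p^k-2\ \ge\ \frac{2(q-1)}{m},
\]
where $\varphi$ is Euler's function.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition~\ref{rigid} and the Klein correspondence, the collineations and correlations mapping $\Pi_\cC$ to $\Pi_{\cC'}$ correspond bijectively to the elements $g\in\PGaL(U)$ with $g\cC g^{-1}=\cC'$. Linear maps correspond to linear maps.

Conjugation by $x\mapsto x^p$ sends $\cC_c$ to $\cC_{c^p}$. By Proposition~\ref{classes}, the classes of semifield spread sets under $\PGaL(U)$ therefore correspond to the orbits of ${\rm Aut}(\F_q)$ on $\F_q\setminus\{1\}$, and the normalizers have the orders given in ii). These orders are odd, because $q\equiv2\pmod3$ forces $m$ to be odd.

The collineations have index two in the group of collineations and correlations. So no correlation preserves $\Pi_c$, which gives ii). It also follows that each class of semifield spread sets, under $\PGL(U)$ or under $\PGaL(U)$, gives exactly two classes of parallelisms under the corresponding group. This proves i). Finally, ${\rm Aut}(\F_q)$ has $\frac1m\sum_{k\mid m}\varphi(m/k)p^k$ orbits on $\F_q$, one of which is $\{1\}$.
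\end{proof}

Thus there are $8$, $6$, $20$ and $32$ classes for $q=5$, $8$, $11$ and $17$, respectively. Topalova and Zhelezova \cite{TZ} showed by computer that $\PG(3,5)$ has exactly eight inequivalent regular parallelisms with an automorphism of order $3$, two of which are cyclic. Each of our eight has such an automorphism, so the two lists coincide.

\begin{cor}
The six non-cyclic regular parallelisms of $\PG(3,5)$ found in \cite{TZ} are equivalent to $\Pi_c$ and $\Pi_c^*$, $c\in\{2,3,4\}$.
\end{cor}

\subsection{Further comments}

In characteristic $3$ the form \eqref{local} is degenerate. Replacing the permutation $X^3$ by an Artin--Schreier polynomial repairs this, at the cost of $q$ spreads.

\begin{prop}\label{char3}
If $q$ is a power of $3$, then $\PG(3,q)$ has $q^2+1$ pairwise disjoint regular spreads.
\end{prop}
\begin{proof}
Choose a nonsquare $\eps\in\F_q$ and an element $\delta\in\F_q$ such that $X^3-X+\delta$ is irreducible. With respect to a basis $e_1,e_2,e_3$ of $U$, let
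\[
A=\begin{pmatrix}0&1&\delta\\1&0&0\\0&-1&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix}.
\]
Every matrix $A+zB$ has characteristic polynomial $X^3-X+\delta$. So the singular members of $\langle I,A,B\rangle$ are the multiples of $B$, and $u,Au,Bu$ are independent unless $u\in\langle e_1\rangle$. By \eqref{rankone},
\begin{itemize}
\item[$(*)$] a map of rank one in $\langle I,A,B\rangle^\perp$ has image $\langle e_1\rangle$ and kernel $\ell=\langle e_1,e_2\rangle$.
\end{itemize}
Let $W=\langle I,A\rangle^\perp/\langle I\rangle$. Both $Q$ and $\eta(M)=\tr(BM)$ are well defined on $W$. If we identify $U$ with $K$ so that $A$ is a multiplication, then $W$ is represented by the maps $x\mapsto yx^q+zx^{q^2}$, and $Q=-\Tr(yz^q)$ is hyperbolic. We have $B\in\langle I,A\rangle^\perp$ and $Q(B)=\eta(B)=0$. Hence
\[
Q'(M)=Q(M)+\eps\eta(M)^2=Q\bigl(M-\eps\eta(M)B\bigr)
\]
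is also a nondegenerate hyperbolic form on $W$.

Define $W_P$ as before, and let $P\ne\langle e_1\rangle$. By $(*)$, the map $M\mapsto(\overline M,\eta(M))$ from $W_P$ to $\bigl(\End(U/P)/\langle I\rangle\bigr)\oplus\F_q$ is injective, and so it is bijective. By \eqref{local},
\[
Q'=\eps\eta^2-(x_{11}-x_{22})^2-x_{12}x_{21}
\]
on $W_P$, and this form is elliptic.

Let $M$ represent a nonzero element of $W_P\cap W_{P'}$, where $P\ne P'$, and suppose that $Q'(M)=0$. Its characteristic polynomial $X^3-\eps\eta(M)^2X-\det(M)$ permutes $\F_q$, so it has exactly one root $\lambda\in\F_q$. Then $M-\lambda I$ has rank one and kernel $PP'$. In particular $\lambda$ is a multiple root, which forces $\eta(M)=0$. By $(*)$, $PP'=\ell$. Therefore the $q^2$ points off $\ell$, together with $\langle e_2\rangle$, give pairwise disjoint elliptic quadrics.
\end{proof}

It is natural to ask whether every regular parallelism of $\PG(3,q)$ comes from a semifield as in Theorem~\ref{main}. A positive answer would show that the condition $q\equiv2\pmod3$ is necessary without any assumption on the group.

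\end{document}
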